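# Singularity Categories and Vanishing Cycles without Regularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blanc, Robalo, Toën and Vezzosi identified the $\ell$-adic realization of the singularity category of a regular scheme over a trait with inertia-invariant vanishing cohomology. We extend this comparison to every separated scheme of finite type over the trait. The category we use is generated by the Koszul factorizations $(\pi,\pi^{N-1})$ of a large power of the uniformizer. The realization functor and the vanishing cycles are unchanged. For an arbitrary exponent $N\geq 2$ we obtain the vanishing cohomology of a tube around the scheme.

## 1. Introduction

The purpose of this paper is to remove the regularity hypothesis from the comparison between singularity categories and vanishing cycles due to Blanc, Robalo, Toën and Vezzosi [BRTV]. Let $S=\operatorname{Spec}A$ be an excellent henselian trait with uniformizer $\pi$ and algebraically closed residue field $k$. To a function $f$ on an $S$-scheme $X$, they attach a dg-category $\mathrm{Sing}(X,f)$, a model for matrix factorizations of $f$ by vector bundles. They also construct a motivic realization $\mathcal M_S^\vee$ and an $\ell$-adic realization $\mathcal R^\ell_S$ of $A$-linear dg-categories. Their main theorem [BRTV, Theorem 4.39] computes $\mathcal R_S^\ell(\mathrm{Sing}(X,\pi))$ when $X$ is regular, proper and flat. Regularity enters through Quillen's dévissage, and they single it out as crucial.

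The first idea of this paper (Section 2) is to replace $\pi$ by a power $\pi^N$, and to keep only the thick subcategory
$$\mathrm{Sing}^\circ(X,\pi^N)\subseteq \mathrm{Sing}(X,\pi^N)$$
generated by the factorization $(\pi,\pi^{N-1})$ tensored with perfect complexes. We call it the *Koszul part*. For $X$ regular and $N\ge2$ it is the whole category, and it has the same realization as $\mathrm{Sing}(X,\pi)$.

The second idea (Section 3) reduces arbitrary singularities to hypersurfaces. Over a regular ring, and after inverting the residue characteristic, we show that no finitary $\mathbb A^1$-invariant localizing invariant distinguishes a derived zero locus from the classical one. Derived zero loci commute with base change, so they can then be simplified by altering the ambient scheme.

Let $i_\sigma:\sigma\to S$ be the closed point, $I$ the inertia group and $\ell$ a prime invertible in $k$. Write $\mathcal V_X(\beta)$ for the vanishing cycles of $X$ with coefficients in $\mathbb Q_\ell(\beta)=\bigoplus_{n\in\mathbb Z}\mathbb Q_\ell(n)[2n]$.

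**Main Theorem** (see Theorem 4.6). *Let $X$ be any separated $S$-scheme of finite type. For all sufficiently large $N$ there is an equivalence*
$$i_\sigma^*\,\mathcal R^\ell_S\big(\mathrm{Sing}^\circ(X,\pi^N)\big)\simeq \mathbb H_{\text{ét}}\big(X_\sigma,\mathcal V_X(\beta)[-1]\big)^{\mathrm hI}.$$
*Suppose that $X$ is the zero scheme of a nonzero section $g$ of a vector bundle on a regular integral flat $S$-scheme. Then for every $N\geq2$ the same formula holds with $X$ replaced, on the right, by the tube $\{\pi^Nz=g\}$.*

The scheme $X$ need not be regular, reduced, a local complete intersection, flat or proper. The lower bound on $N$ is explicit, and it is attained in examples. For large $N$, the vanishing cohomology is also a direct summand of the realization of the whole of $\mathrm{Sing}(X,\pi^N)$ (Corollary 4.8). Both modifications of the category are needed. No single $N$ works for all $X$ (Example 4.9), and for a node the whole category gives the wrong answer for every $N\geq1$ (Proposition 4.10).

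**Remark 1.1.** Our equivalences are equivalences of $\mathbb Q_\ell(\beta)$-modules. The theorem of [BRTV] also includes a compatibility with the action of $\mathrm{Sing}(S,0)$, which we do not treat.

**Related works.** The complex analogue of [BRTV] for smooth varieties is due to Efimov [Ef1]. Pippi [Pi1] extended [BRTV] to sections of vector bundles on regular schemes, and discussed the regularity hypothesis. In [Pi2] he computed the realization of *coherent* matrix factorizations on complete intersections, in terms of vanishing cycles on an auxiliary regular scheme. Beraldo and Pippi [BP] study $\mathrm{Sing}(X,\pi)$ when $X$ is a ramified base change of a regular scheme. That locally free factorizations on singular schemes can behave badly was observed in [EP, Ef1]. None of these results is used below.

Theorem 3.5 is known for truncating invariants [LT]. However, Efimov [Ef2] shows that the universal $\mathbb A^1$-invariant localizing invariant over $\mathbb Q[x]$ is not truncating. Related questions for finite-dimensional algebras are raised in [GRSS]. Our proof borrows the Rees construction from Quillen's treatment of filtered rings [Qu], and Proposition 3.1 is an analogue of the Connes–Thom isomorphism. Lemma 2.8 is a form of Knörrer periodicity (compare [Or, Is, BW, Pi2]). Proposition 4.3 parallels the theorems of Huber [Hu] and Ito [It] on the étale cohomology of small tubular neighbourhoods.

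## 2. Koszul factorizations and categories of singularities

**Context 2.1.** The trait $S$ is as in the introduction, $\eta$ is its generic point, and $p$ is the characteristic exponent of $k$. Schemes are separated and of finite type over $S$. A *cdga* is a graded-commutative dg-algebra in which odd elements square to zero. Dg-categories and their quotients are idempotent complete. Tensor products of dg-categories are derived, and are over $A$ unless indicated. A subscript on $\mathrm{Perf}$ or $\mathrm{Coh}^b$ indicates a support condition.

### 2.1. Review of dg-categories and their invariants

For a cdga $C$, a $C$-linear dg-category is a module over $\mathrm{Perf}(C)$.

**Definition 2.2.** A *$C$-invariant* is a functor $E$ from $C$-linear dg-categories to spectra on which $p$ is invertible, such that:

- $E$ sends exact sequences to cofibre sequences;
- $E$ commutes with filtered colimits;
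- $E$ inverts $\mathcal T\to\mathcal T[\lambda]$, where $\lambda$ is a polynomial variable of degree $0$.

For a dg-algebra or a scheme $B$ we write $E(B)=E(\mathrm{Perf}(B))$.

The basic example is $\mathrm{KH}[1/p]$. Invariants are stable under fibres of natural transformations and under restriction of scalars. They are also stable under precomposition with tensoring by a fixed dg-category, since tensoring preserves exact sequences.

**Lemma 2.3.** *Let $E$ be a $C$-invariant.*

(a) *Let $B=\bigoplus_{n\geq0}B_n$ be a dg-algebra over $C$ with an extra grading that the differential preserves, and with $C$ mapping to $B_0$. Then $E(B_0)\simeq E(B)$.*

(b) *If $C$ is a ring, $E$ satisfies Zariski descent on $C$-schemes.*

(c) *Let $C$ be a regular domain of finite dimension, and let $\rho:Y'\to\operatorname{Spec}C$ be proper and generically finite, of degree a power of $p$. Then $E(C)$ is a retract of $E(Y')$.*

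(d) *If $u$ has degree $2$, then $E(C)\to E(C[u^{\pm1}])$ is injective on homotopy groups.*

*Proof.* For (a), use the homotopy $B\to B[\lambda]$ which is $\lambda^n$ on $B_n$. Part (b) follows from the localization theorem of [TT].

In (c), $\rho_*\rho^*$ is the tensor product with the perfect complex $\rho_*\mathcal O$. Its class is a unit of $K_0(C)[1/p]$, because classes of rank zero are nilpotent.

For (d), the kernel of $\mathrm{Perf}(C[u])\to\mathrm{Perf}(C[u^{\pm1}])$ is generated by the cone of $u$. The endomorphisms of this cone form an exterior algebra over $C$ on one generator. By (a), the values of $E$ on the kernel and on $C[u]$ are both $E(C)$. The map between them is zero by additivity. ∎

We recall the properties of homotopy K-theory that we need. It depends only on the reduced truncation of a derived scheme [LT]. By the theorem of the heart and dévissage, $\mathrm{KH}(\mathrm{Coh}^b_Z(V))$ is the G-theory of $Z$; see [Qu] and [BRTV, §3.4]. The motive $\mathcal M^\vee_S(\mathcal T)$ is the $\mathrm B\mathbb U_S$-module representing $T\mapsto\mathrm{KH}(\mathcal T\otimes\mathrm{Perf}(T))$ on smooth $S$-schemes, and these values detect equivalences [BRTV, §§3.1–3.2].

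We use alterations in the following form, obtained by applying [Te, Theorem 1.2.5] to a blow-up.

**Theorem 2.4** (de Jong, Gabber, Temkin). *Let $Y$ be an integral scheme and $J$ a nonzero ideal. There is a projective alteration $Y'\to Y$, of degree a power of $p$, such that $Y'$ is regular and $J\mathcal O_{Y'}$ defines a divisor with strict normal crossings support.*

### 2.2. The Koszul part

Let $X_N$ be the derived zero locus of $\pi^N$ on a scheme $X$. Recall from [BRTV, §2.3] that
$$\mathrm{Sing}(X,\pi^N)=\mathrm{Coh}^b(X_N)_{\mathrm{Perf}(X)}/\mathrm{Perf}(X_N),$$
where the numerator consists of the complexes whose direct image on $X$ is perfect. Put
$$\mathcal D_N=\mathrm{Coh}^b(A/\pi^N),\qquad \mathcal D_\infty=\mathrm{Perf}_\sigma(S).$$
Both are generated by $k$, and $\mathrm{Perf}(X)\otimes\mathcal D_\infty=\mathrm{Perf}_{X_\sigma}(X)$.

**Lemma 2.5.** *The external product $\mathrm{Perf}(X)\otimes\mathcal D_N\to\mathrm{Coh}^b(X_N)_{\mathrm{Perf}(X)}$ is fully faithful. If $X$ is regular and $N\geq2$, its image is $\mathrm{Coh}^b(X_N)$.*

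*Proof.* Let $\mathcal E,\mathcal E'$ be perfect and put $H=\mathrm{RHom}_X(\mathcal E,\mathcal E')$. For $M,M'\in\mathcal D_N$ we have
$$\mathrm{RHom}_{X_N}(\mathcal E\otimes M,\mathcal E'\otimes M')=\mathrm{RHom}_{A/\pi^N}(M,H\otimes^{\mathbb L}_AM').$$
The complex $H$ is bounded, so it has finite Tor-amplitude over $A$. As $M$ is pseudo-coherent, $H$ can be taken out of the right-hand side. This proves full faithfulness.

The category $\mathrm{Coh}^b(X_N)$ is generated by coherent sheaves $F$ on $X$ killed by $\pi$. If $X$ is regular, $F$ is perfect. Over the Koszul algebra $A[e]$ with $de=\pi^N$, the module $k$ is represented by $A\xrightarrow{\pi}A$, with $e$ acting by $\pi^{N-1}$. For $N\geq2$ both maps vanish on $F$. Hence $F\otimes k\simeq F\oplus F[1]$ on $X_N$, and $F$ lies in the image. ∎

**Definition 2.6.** The *Koszul part* is the full subcategory
$$\mathrm{Sing}^\circ(X,\pi^N):=\big(\mathrm{Perf}(X)\otimes\mathcal D_N\big)/\mathrm{Perf}(X_N)\simeq\mathrm{Perf}(X)\otimes\mathrm{Sing}(S,\pi^N)$$
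of $\mathrm{Sing}(X,\pi^N)$.

**Construction 2.7.** The direct image $\mathcal D_N\to\mathcal D_\infty$ defines an $A$-invariant
$$\delta_N(\mathcal T):=\operatorname{cofib}\big(\mathrm{KH}(\mathcal T\otimes\mathcal D_N)\to\mathrm{KH}(\mathcal T\otimes\mathcal D_\infty)\big)[1/p].$$
It measures the failure of dévissage. If $X$ is regular and $N\geq2$, then $\delta_N(X)=0$ by Lemma 2.5.

### 2.3. Knörrer periodicity

Let $P$ be a regular domain of finite type over $A$, and let $f,g\in P$ be nonzero. Let $K=P[e_f,e_g]$ be their Koszul algebra, and put $W=\operatorname{Spec}P[z]/(g-fz)$. We model $W$ by $P[z][e]$ with $de=g-fz$. Define
$$\kappa:\mathrm{Coh}^b(K)\to\mathrm{Coh}^b_{f=0}(W),\qquad \kappa(M)=M[z],\quad e=e_g-ze_f.$$
Let $\mathcal T\subseteq\mathrm{Coh}^b(K)$ be the thick subcategory generated by pullbacks from $\mathrm{Coh}^b(P/f)$.

**Lemma 2.8.** *The functor $\kappa$ sends $\mathcal T$ to perfect complexes and induces an equivalence*
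$$\mathrm{Coh}^b(K)/\mathcal T\simeq\mathrm{Coh}^b_{f=0}(W)/\mathrm{Perf}_{f=0}(W).$$

*Proof.* Represent objects by dg-modules which are bounded complexes of finite projective $P$-modules. The standard resolution over a Koszul algebra [AB, §§2–3] gives
$$\mathrm{RHom}_K(M,M')=\big(\mathrm{Hom}_P(M,M')[\chi_f,\chi_g],\ d+\chi_f[e_f,-]+\chi_g[e_g,-]\big),$$
$$\mathrm{RHom}_W(\kappa M,\kappa M')=\big(\mathrm{Hom}_P(M,M')[z,\chi],\ d+\chi[e_g-ze_f,-]\big).$$
Here $\chi_f,\chi_g,\chi$ have degree $2$, and $\kappa$ acts by $\chi_g\mapsto\chi$ and $\chi_f\mapsto-z\chi$.

Up to a shift, the cone of $\chi_g$ on $M$ is the pullback of the restriction of $M$ to $P/f$. Moreover $\chi_g$ vanishes on pullbacks. So $\mathcal T$ consists of the objects on which $\chi_g$ is nilpotent, and morphisms in the quotient are obtained by inverting $\chi_g$. The same holds for $\chi$ and the perfect complexes on $W$.

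It follows that $\kappa(\mathcal T)$ consists of perfect complexes. The induced functor is fully faithful because $\mathbb Z[\chi_f,\chi_g^{\pm1}]\to\mathbb Z[z,\chi^{\pm1}]$ is an isomorphism.

The target is generated by finite modules $F$ over $(P/(f,g))[z]$. Such a module has the standard presentation $0\to F[z]\to F[z]\to F\to0$. The module $F[z]$ is the filtered union of the $\kappa(F')$, with $F'\subseteq F$ finite over $P$. Since $F$ is compact in the ind-completion of $\mathrm{Coh}^b_{f=0}(W)$, it lies in the thick subcategory generated by the image of $\kappa$. ∎

## 3. Invariants of derived zero loci

In this section we compare a Koszul algebra with its truncation. The comparison must hold for all invariants, since we shall apply it with coefficients in the non-connective category $\mathcal D_N$.

### 3.1. Odd cycles

Let $C$ be a cdga and $\epsilon$ a cycle of degree $1$. We write $C\langle w\rangle=\bigoplus_{j\geq0}C\gamma_j$ for the cdga obtained by adjoining a divided power variable $w=\gamma_1$ of degree $0$, with $d\gamma_j=\epsilon\gamma_{j-1}$.

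**Proposition 3.1.** *If $C$ is a cdga over $A$, every $C$-invariant inverts $C\to C\langle w\rangle$.*

*Proof.* For any ring $\Lambda$, the algebra $\Lambda[\epsilon]\langle w\rangle$ is a semi-free resolution of $\Lambda$ over the exterior algebra $\Lambda[\epsilon]$. By base change it suffices to prove the following statement, for $\Lambda=\mathbb Q$ if $p=1$ and for $\Lambda=\mathbb Z_{(p)}$ if $p>1$:

$(*)$ Every $\Lambda[\epsilon]$-invariant $E$ inverts the augmentation $\Lambda[\epsilon]\to\Lambda$.

For $p>1$ there is an exact sequence
$$\operatorname{colim}_r\mathrm{Coh}^b(\mathbb Z/p^r)\to\mathrm{Perf}(\mathbb Z_{(p)})\to\mathrm{Perf}(\mathbb Q),$$
and $\mathrm{Coh}^b(\mathbb Z/p^r)$ is $\mathbb Z/p^r$-linear. Tensoring with this sequence reduces $(*)$ to the cases $\Lambda=\mathbb Z/p^r$ and $\Lambda=\mathbb Q$.

It is enough to show that $\pi_*E(\Lambda[\epsilon])\to\pi_*E(\Lambda)$ is injective for every $E$. Indeed, we can then apply this to the invariant
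$$E'(\mathcal T)=\operatorname{fib}\big(E(\mathcal T)\to E(\mathcal T\otimes_{\Lambda[\epsilon]}\Lambda)\big).$$
The algebra $\Lambda\otimes^{\mathbb L}_{\Lambda[\epsilon]}\Lambda$ is $\Lambda\langle w\rangle$ with zero differential. So $E'(\Lambda)=0$ by Lemma 2.3(a), and injectivity gives $E'(\Lambda[\epsilon])=0$.

Let then $x\in\pi_*E(\Lambda[\epsilon])$ map to zero.

*Case $\Lambda=\mathbb Z/p^r$.* Let $C_n\subseteq\Lambda[\epsilon]\langle w\rangle$ be the dg-subalgebra generated by $\epsilon,\gamma_1,\dots,\gamma_n$. As $E$ commutes with filtered colimits, $x$ vanishes in $E(C_n)$ for some $n$. Put
$$m=p^{r+v_p(n!)},\qquad F=\bigoplus_{j<m}\Lambda[\epsilon]\gamma_j.$$
Suppose $i\leq n$ and $j<m\leq i+j$. Then $m$ is one of the factors in the numerator of $\binom{i+j}{i}=(j+1)\cdots(j+i)/i!$, so this coefficient is zero in $\Lambda$. Hence $F$ is a dg-module over $C_n$.

Over $\Lambda[\epsilon]$, the module $F$ is an iterated extension of $m$ free modules of rank one. Thus $-\otimes^{\mathbb L}_{C_n}F$ gives a map $E(C_n)\to E(\Lambda[\epsilon])$ whose composite with $E(\Lambda[\epsilon])\to E(C_n)$ is $m$. So $mx=0$, and therefore $x=0$.

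*Case $\Lambda=\mathbb Q$.* As symmetric monoidal categories, $\mathrm{Perf}(\mathbb Q[\epsilon])=\mathrm{Perf}(B\mathbb G_a)$, and the augmentation is the pullback to the point. Let $t\in\mathbb G_a$ act on $\mathbb P^1_{\mathbb Q}$ by $(s:1)\mapsto(s:1+ts)$. Let $\rho:\mathcal P=[\mathbb P^1/\mathbb G_a]\to B\mathbb G_a$ be the quotient. The complement of the fixed point $s=0$ is a free orbit. We obtain a $\mathbb Q[\epsilon]$-linear exact sequence
$$\mathrm{Perf}_{s=0}(\mathcal P)\to\mathrm{Perf}(\mathcal P)\to\mathrm{Perf}(\mathbb Q).$$
Hence $\rho^*x$ comes from $E(\mathrm{Perf}_{s=0}(\mathcal P))$.

On the formal neighbourhood of $s=0$, the equivariant line bundle $\mathcal O(-1)$ is given by the cocycle $1+ts$. The cocycle $(1+ts)^\lambda\in\mathbb Q[t,\lambda][[s]]$ defines an equivariant line bundle on the formal neighbourhood of $\{0\}\times\mathbb A^1_\lambda$. Tensoring with it gives a $\mathbb Q[\epsilon]$-linear functor
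$$\mathrm{Perf}_{s=0}(\mathcal P)\to\mathrm{Perf}_{s=0}(\mathcal P)[\lambda].$$
This functor is the identity at $\lambda=0$ and the twist by $\mathcal O(-1)$ at $\lambda=1$. Consequently $\rho^*x=\rho^*x\otimes\mathcal O(-1)$. Now apply $\rho_*$. Since $\rho_*\mathcal O=\mathcal O$ and $\rho_*\mathcal O(-1)=0$, we get $x=0$. ∎

### 3.2. Two-periodic families

**Context 3.2.** For the rest of this section, $P$ is a regular domain of finite type over $A$, and $E$ is a $P$-invariant. For a variable $\hbar$ of degree $0$, we define a $P[\hbar]$-invariant
$$\Delta(\mathcal T)=\operatorname{fib}\big(E(\mathcal T)\to E(\mathcal T\otimes_{P[\hbar]}P[\hbar]/(\hbar-1))\big).$$
We regard $\mathbb Z/2$-graded cdgas as cdgas over $\mathbb Z[u^{\pm1}]$. An odd cycle can then be placed in degree $1$, so that Proposition 3.1 applies to it.

**Definition 3.3.** A *hypersurface ring* is a ring $B=Q/(g)$, where $Q$ is a regular domain of finite type over $P$ and $g\in Q$ may be zero. An *admissible family* over $B$ is a $\mathbb Z/2$-graded cdga
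$$C=B[\hbar][x_1,\dots,x_n],$$
polynomial in the even variables $x_i$ and exterior in the odd ones, with $B[\hbar]$-linear differential, such that for each $i$:

1. $dx_i\in B[\hbar][x_1,\dots,x_{i-1}]$;
2. $dx_i$ becomes independent of $\hbar$ when all odd variables are set to zero.

**Proposition 3.4.** *We have $\Delta(C)=0$ for every admissible family $C$.*

*Proof.* We argue by induction on $n$, for all hypersurface rings at once. The case $n=0$ is the $\mathbb A^1$-invariance of $E$. If $x_1$ is even, then $dx_1=0$, and $C$ is an admissible family with $n-1$ variables over the hypersurface ring $B[x_1]$.

Suppose that $x_1$ is odd. By condition 2, $dx_1$ lies in $B$. Lift it to $h\in Q$.

Assume first that one of $g,h$ divides the other in $Q$. Then $B/(h)$ is a hypersurface ring, and
$$\overline C=C\otimes_{B[x_1]}B/(h)$$
is an admissible family over it with $n-1$ variables. So $\Delta(\overline C)=0$. By condition 1, $C$ is semi-free as a $B[x_1]$-module, so $C\otimes_{B[x_1]}-$ preserves quasi-isomorphisms.

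If $g=0$ and $h\neq0$, then $B[x_1]\to B/(h)$ is a quasi-isomorphism, and we are done. Otherwise, either $g$ divides $h$ and we put $b=1$, or we can write $g=bh\neq0$. In both cases
$$\operatorname{Ann}_B(h)=(b),\qquad\operatorname{Ann}_B(b)=(h).$$
Thus $\epsilon=bx_1$ is a cycle, and $B[x_1]\langle w\rangle$ is the $\mathbb Z/2$-folding of the resolution
$$\cdots\xrightarrow{h}B\xrightarrow{b}B\xrightarrow{h}B$$
of $B/(h)$. Hence $C\langle w\rangle\to\overline C$ is a quasi-isomorphism. Proposition 3.1 now gives $\Delta(C)\simeq\Delta(\overline C)=0$.

In the remaining case $g$ and $h$ are both nonzero. By Theorem 2.4, choose a regular alteration of $\operatorname{Spec}Q$ on which $(g,h)$ is invertible. It is covered by affine opens $\operatorname{Spec}Q'$ on which one of $g,h$ divides the other, and their finite intersections have the same property. Since $g\neq0$ in $Q'$, the algebra $Q'\otimes^{\mathbb L}_QC$ is an admissible family over $Q'/(g)$ with $n$ variables. By the case just treated, $\Delta$ vanishes on it. We conclude by Lemma 2.3(b) and (c), applied to the $Q$-invariant $\Delta(-\otimes_QC)$. ∎

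### 3.3. Comparison

**Theorem 3.5.** *In Context 3.2, let $K$ be the Koszul algebra of any elements $g_1,\dots,g_c\in P$. Then $E(K)\to E(P/(g_1,\dots,g_c))$ is an equivalence.*

*Proof.* We use homological degrees. By killing cycles, factor $K\to P/(g_1,\dots,g_c)$ as an extension $K\to R_\infty$ followed by a quasi-isomorphism. Here $R_\infty$ is obtained by adjoining polynomial and exterior variables of degree at least $2$. It is the filtered union of its dg-subalgebras $R$ generated over $K$ by finitely many of these variables. So it suffices to prove $E(K)\simeq E(R)$ for each such $R$.

Write $R=P[x_1,\dots,x_n]$, with the variables ordered by degree. Give a variable of degree $m$ the weight $\lfloor m/2\rfloor$. If $x_i$ has degree $m$, a monomial of $dx_i$ with $j$ odd letters has weight $(m-1-j)/2$. This is at most the weight of $x_i$, with equality when $j=0$.

It follows that the elements $\hbar^{\mathrm{wt}(x_i)}x_i$ freely generate a dg-subalgebra $\widetilde R\subseteq R[\hbar]$ over $P[\hbar]$. It also follows that $\widetilde R[u^{\pm1}]$ is an admissible family over $P$. Proposition 3.4 and Lemma 2.3(d) give $\Delta(\widetilde R)=0$. In other words, setting $\hbar=1$ induces $E(\widetilde R)\simeq E(R)$.

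Finally, $\widetilde R$ is graded by the power of $\hbar$ in $R[\hbar]$, and its part of degree zero is $K$. Lemma 2.3(a) gives $E(K)\simeq E(\widetilde R)$. ∎

## 4. Vanishing cycles and the Koszul part

**Context 4.1.** Let $Y$ be a regular integral scheme, flat over $S$, and let $X\subset Y$ be a closed subscheme with ideal $J\neq0$. Apply Theorem 2.4 to $\pi J$ to obtain an alteration $Y'\to Y$. Put
$$\nu=\max_D\frac{\operatorname{ord}_D(J)}{\operatorname{ord}_D(\pi)},$$
where $D$ runs over the components of $Y'_\sigma$. If there are none, put $\nu=0$.

If $X$ is the zero scheme of a section $g$ of a vector bundle, its *tube of exponent $N$* is the closed subscheme $W=\{\pi^Nz=g\}$ of the total space of the bundle. The locus $z=0$ in $W$ is $X$.

### 4.1. Tubes around hypersurfaces

In this subsection $Y=\operatorname{Spec}P$ and $J=(g)$. Then $W_N=X_N\times\mathbb A^1$ over $A/\pi^N$, so that
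$$\mathrm{Perf}(W)\otimes\mathcal D_N=(\mathrm{Perf}(X)\otimes\mathcal D_N)[z].\tag{4.1}$$

**Proposition 4.2.** *For $N\geq2$ we have $\delta_N(W)=0$.*

*Proof.* Use Lemma 2.8 with $f=\pi^N$, so that $\operatorname{Spec}K=X_N$. Lemma 2.5, applied to $Y$ and to $X$, gives $\mathcal T=\mathrm{Perf}(X)\otimes\mathcal D_N$.

The functor $\kappa$ is the pullback to $X_N\times\mathbb A^1=W_N$ followed by the direct image to $W$. By homotopy invariance and dévissage in G-theory, it induces an equivalence
$$\mathrm{KH}(\mathrm{Coh}^b(X_N))\simeq\mathrm{KH}(\mathrm{Coh}^b_{W_\sigma}(W)).$$
By Lemma 2.8 and localization, it therefore induces $\mathrm{KH}(\mathcal T)\simeq\mathrm{KH}(\mathrm{Perf}_{W_\sigma}(W))$. In view of (4.1), this is the claim. ∎

**Proposition 4.3.** *Suppose that the divisor of $\pi g$ has strict normal crossings support. Suppose also that $N\geq2$ and that $\operatorname{ord}_D(g)<N\operatorname{ord}_D(\pi)$ for each component $D$ of $Y_\sigma$. Then $\delta_N(X)=0$.*

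*Proof.* By (4.1) and Proposition 4.2, it suffices to show that the restriction
$$\mathrm{KH}(\mathrm{Perf}_{W_\sigma}(W))\to\mathrm{KH}(\mathrm{Perf}_{X_\sigma}(X))$$
is an equivalence. Let $q:\mathbb A^1_Y\to Y$ be the projection, and omit direct images along closed immersions. The fibre of the restriction map is the spectrum of sections, with support in $Y_\sigma$, of
$$\mathcal F=\operatorname{fib}(q_*\mathrm B\mathbb U_W\to\mathrm B\mathbb U_X).$$

The scheme $Z=W\times_YX$ is $\{\pi^Nz=0\}\subset\mathbb A^1_X$. Scaling $z$ contracts it onto $X$, so $q_*\mathrm B\mathbb U_Z\simeq\mathrm B\mathbb U_X$. The complement $W\smallsetminus Z$ is the graph $\iota$ of the unit $g/\pi^N$ on $U=Y\smallsetminus\{\pi g=0\}$. Hence $\mathcal F=q_*\iota_!\mathrm B\mathbb U_U$.

By hypothesis, the poles of $g/\pi^N$ are exactly the components of $Y_\sigma$. Proposition A.2 then shows that $\mathcal F$ is a direct image from $Y_\eta$. So it has no sections with support in $Y_\sigma$. ∎

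### 4.2. Dévissage along a thickened special fibre

**Theorem 4.4.** *Assume Context 4.1. Let $V\to Y$ be smooth, and denote base change to $V$ by a subscript.*

(1) *If $N>\max(1,\nu)$, then $\delta_N(X_V)=0$.*

(2) *Let $W$ be a tube of exponent $N\geq2$. Then $\delta_N(W_V)=0$. Moreover, for every $A/\pi^N$-linear dg-category $\mathcal D$, restriction induces an equivalence*
$$\mathrm{KH}(\mathrm{Perf}(W_V)\otimes\mathcal D)[1/p]\simeq\mathrm{KH}(\mathrm{Perf}(X_V)\otimes\mathcal D)[1/p].$$

*Proof.* By Zariski descent we may assume that $V=\operatorname{Spec}P$ is integral and that $JP=(g_1,\dots,g_c)$. In (2) we may also assume that the bundle is trivial and that $g=(g_1,\dots,g_c)$. Let $K$ be the Koszul algebra of the $g_i$.

The scheme $V'=V\times_YY'$ is regular, and it is proper and generically finite over $V$ of degree a power of $p$. Being smooth over $Y'$, it inherits the normal crossings condition and the multiplicities. Cover it by connected affine opens $\operatorname{Spec}P'$ on each of which one of the $g_i$, call it $h$, generates $JP'$. By Lemma 2.3(b) and (c), a $P$-invariant vanishes on $P$ as soon as it vanishes on all opens $\operatorname{Spec}P'$ of this kind.

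(1) Theorem 3.5 gives
$$\delta_N(X_V)\simeq\delta_N(K),\qquad\delta_N(P'\otimes_PK)\simeq\delta_N(P'/h).$$
The last spectrum vanishes by Proposition 4.3. Applying the preceding observation to $\delta_N(-\otimes_PK)$ gives $\delta_N(K)=0$.

(2) Let $L$ be the Koszul algebra of the elements $g_i-\pi^Nz_i$ of $P[z_1,\dots,z_c]$. By Theorem 3.5 we may replace $W_V$ by $L$ and $X_V$ by $K$. The second assertion follows, since
$$L\otimes_AA/\pi^N=(K\otimes_AA/\pi^N)[z_1,\dots,z_c].$$

For the first assertion it suffices to show that $\delta_N(P'\otimes_PL)=0$. After a linear change of coordinates over $P'$, we have $g=(h,0,\dots,0)$. Give weight one to $z_2,\dots,z_c$ and to the corresponding Koszul generators. Lemma 2.3(a) reduces us to $c=1$, which is Proposition 4.2. ∎

### 4.3. The $\ell$-adic realization of the Koszul part

Let $a:X\to S$ be any scheme, and let $i:X_\sigma\to X$ and $j:X_\eta\to X$ be the inclusions. Let
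$$c:\mathrm B\mathbb U_{X_\sigma}\to i^!\mathrm B\mathbb U_X$$
be the map of modules given by the class of the complex $\mathcal O_X\xrightarrow{\pi}\mathcal O_X$. The argument below is that of [BRTV, §4], with the vanishing of $\delta_N$ in place of regularity.

**Proposition 4.5.** *Suppose that $\delta_N(X\times_ST)=0$ for every smooth $S$-scheme $T$. Then*
$$\mathcal M^\vee_S(\mathrm{Sing}^\circ(X,\pi^N))[1/p]\simeq a_*i_*\operatorname{cofib}(N\cdot c)[1/p],\tag{4.2}$$
$$\mathcal R^\ell_S(\mathrm{Sing}^\circ(X,\pi^N))\simeq i_{\sigma*}\mathbb H_{\text{ét}}(X_\sigma,\mathcal V_X(\beta)[-1])^{\mathrm hI}.\tag{4.3}$$

*Proof.* Invert $p$. By Definition 2.6 and the hypothesis, the motive in (4.2) is the cofibre of the direct image map
$$c_N:\mathcal M_S^\vee(\mathrm{Perf}(X_N))\to\mathcal M_S^\vee(\mathrm{Perf}_{X_\sigma}(X)).$$
The module $A/\pi^N$ is filtered by $N$ copies of $k$. By additivity, $c_N$ is the restriction from $X_N$ to $X_1$ followed by $N\cdot c_1$. This restriction is an equivalence.

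By [BRTV, §3.4] and localization, the source of $c_1$ is $a_*i_*\mathrm B\mathbb U_{X_\sigma}$ and its target is $a_*i_*i^!\mathrm B\mathbb U_X$. The direct image functor is $\mathrm{Perf}(X)$-linear. So $c_1$ is obtained by applying $a_*$ to a map of $\mathrm B\mathbb U_X$-modules $i_*\mathrm B\mathbb U_{X_\sigma}\to i_*i^!\mathrm B\mathbb U_X$. Since $i_*$ is fully faithful, this map is determined by its value on $1$, and hence it is $i_*c$. This proves (4.2).

The class defining $c$ is pulled back from $S$, where it defines the purity isomorphism $\mathrm B\mathbb U_\sigma\simeq i_\sigma^!\mathrm B\mathbb U_S$. So $c$ is the exchange map
$$a_\sigma^*i_\sigma^!\mathrm B\mathbb U_S\to i^!a^*\mathrm B\mathbb U_S.$$
The $\ell$-adic realization inverts $N$, commutes with the six operations, and sends $\mathrm B\mathbb U$ to $\Lambda=\mathbb Q_\ell(\beta)$ [BRTV, §3.7]. Using the triangles $i^!\to i^*\to i^*j_*j^*$ on $S$ and on $X$, we find that $\operatorname{cofib}(N\cdot c)$ realizes to the fibre of the base change map
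$$a_\sigma^*i_\sigma^*j_{\eta*}\Lambda\to i^*j_*\Lambda,$$
where $j_\eta:\eta\to S$ is the inclusion.

Let $\Psi$ denote nearby cycles. By Galois descent, this last map is $\Lambda^{\mathrm hI}\to\Psi(\Lambda)^{\mathrm hI}$, the invariants of the specialization map. Its fibre is $\mathcal V_X(\beta)[-1]^{\mathrm hI}$. Applying $a_*i_*=i_{\sigma*}a_{\sigma*}$ gives (4.3). ∎

### 4.4. Comparison with vanishing cycles

**Theorem 4.6.** *Let $X$ be a separated scheme of finite type over $S$.*

(1) *There is an integer $N_0$ such that (4.2) and (4.3) hold for all $N\geq N_0$. If $X$ is embedded as in Context 4.1, they hold for all $N>\max(1,\nu)$.*

(2) *Suppose that $X$ is the zero scheme of a section of a vector bundle as in Context 4.1, and let $W$ be its tube of exponent $N\geq2$. Then*
$$\mathcal R^\ell_S(\mathrm{Sing}^\circ(X,\pi^N))\simeq i_{\sigma*}\mathbb H_{\text{ét}}(W_\sigma,\mathcal V_W(\beta)[-1])^{\mathrm hI}.$$

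**Remark 4.7.** If $X$ is regular, one can take $N_0=2$ by Construction 2.7, and $\mathrm{Sing}^\circ(X,\pi^N)=\mathrm{Sing}(X,\pi^N)$ by Lemma 2.5. In this case the motive of $\mathrm{Sing}(X,\pi)$ is the cofibre of $c_1$, by Quillen's dévissage. So (4.3) specializes to the equivalence of [BRTV].

*Proof of Theorem 4.6.* (1) In the embedded case, apply Theorem 4.4(1) with $V=Y\times_ST$, and then Proposition 4.5.

In general, cover $X$ by finitely many affine opens $X_\alpha$. Embed each in an affine space $Y_\alpha$ over $S$ with nonzero ideal. Choose $N_0\geq2$ larger than all the resulting numbers $\nu_\alpha$, and let $N\ge N_0$. Apply Theorem 4.4(1) to the open subschemes of $Y_\alpha\times_ST$. It shows that $\delta_N$ vanishes on every open subscheme of $X_\alpha\times_ST$. By Zariski descent $\delta_N(X\times_ST)=0$, and Proposition 4.5 applies.

(2) Take $\mathcal D=\mathrm{Sing}(S,\pi^N)$ in Theorem 4.4(2). It shows that $\mathrm{Sing}^\circ(W,\pi^N)\to\mathrm{Sing}^\circ(X,\pi^N)$ is an equivalence on motives after inverting $p$. By the same theorem, Proposition 4.5 applies to $W$. ∎

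**Corollary 4.8.** *For $N\geq N_0$, the complex $\mathbb H_{\text{ét}}(X_\sigma,\mathcal V_X(\beta)[-1])^{\mathrm hI}$ is a direct summand of $i_\sigma^*\mathcal R^\ell_S(\mathrm{Sing}(X,\pi^N))$.*

*Proof.* Consider the functors
$$\mathrm{Perf}(X)\otimes\mathcal D_N\to\mathrm{Coh}^b(X_N)_{\mathrm{Perf}(X)}\to\mathrm{Perf}_{X_\sigma}(X).$$
Their composite is an equivalence on realizations. Take the cofibres of the compatible maps from the realization of $\mathrm{Perf}(X_N)$. ∎

We finish by showing that neither the large exponent nor the Koszul part can be avoided.

**Example 4.9.** Let $X=\operatorname{Spec}A[x]/(x(x-\pi^m))$, so that $\mathcal V_X=\mathbb Q_\ell$ with trivial action. For $N\leq m$ we have $X_N=\operatorname{Spec}(A/\pi^N)[x]/(x^2)$. By Lemma 2.3(a), $\mathrm{Sing}^\circ(X,\pi^N)$ then has the same realization as $\mathrm{Sing}(S,\pi^N)$, namely zero. Hence $N_0$ must depend on $X$.

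Similarly, let $X=\operatorname{Spec}A/\pi^m\subset S$, so that $\nu=m$ and $\mathcal V_X=\mathbb Q_\ell[1]$. For $N\le m$, the functions on $X_N$ form an exterior algebra over $A/\pi^N$, and the realization is again zero. So the inequality $N>\nu$ is sharp.

**Proposition 4.10.** *Let $X=\operatorname{Spec}A[x]/(x(x-\pi))$. The realization of $\mathrm{Sing}(X,\pi^N)$ is zero for $N=1$ and has infinite rank over $\mathbb Q_\ell(\beta)$ for every $N\geq2$. The inertia-invariant vanishing cohomology of $X$ has rank two.*

*Proof.* The last assertion follows from $\mathcal V_X=\mathbb Q_\ell$.

Put $f=\pi^N$, $g=x(x-\pi)$ and $Z=\{f=gz\}\subset\mathbb A^2_S$. Use Lemma 2.8 with $f$ and $g$ exchanged. On an object that is perfect over $X$, the cone of $\chi_f$ is perfect. So morphisms in $\mathrm{Sing}(X,f)$ are obtained by inverting $\chi_f$, and $\kappa$ embeds $\mathrm{Sing}(X,f)$ in $\mathrm{Coh}^b_{g=0}(Z)/\mathrm{Perf}_{g=0}(Z)$. For $N=1$, the scheme $Z$ is regular along $g=0$, so this category is zero.

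Let $N\geq2$. Since the cone of $\chi_f$ is perfect, $\chi_f$ is bijective on Ext groups of high degree. So endomorphism rings in $\mathrm{Sing}(X,f)$ have finite length over $A$. They are algebras over $A[x,z]$, and therefore
$$\mathrm{Sing}(X,f)=\bigoplus_{\lambda\in k}\mathcal B_\lambda.$$
Here $\mathcal B_\lambda$ consists of the objects killed by a power of the ideal of the point $z_\lambda=\{\pi=x=0,\ z=\lambda\}$.

An object of $\mathcal B_\lambda$ is a retract of its tensor product with a Koszul complex supported at $z_\lambda$. Thus
$$\mathcal B_\lambda\subseteq\mathrm{Coh}^b_{z_\lambda}(Z)/\mathrm{Perf}_{z_\lambda}(Z).$$
To see that this is an equality, lift $\lambda$ to $A$ and consider the cone of $\chi_g+\lambda\chi_f$ on $k\in\mathrm{Coh}^b(X_N)$. Its direct image on $X$ is the cone of $\chi_g$, which is perfect. Its image under $\kappa$ is, up to shift, the residue field of $z_\lambda$, which generates the right-hand side.

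So the realization of $\mathcal B_\lambda$ is the cofibre of a map $\mathrm R\Gamma_{z_\lambda}(Z,\mathbb Q_\ell(\beta))\to\mathbb Q_\ell(\beta)$. For all but at most one $\lambda\neq0$, the polynomial $y^2-y-\pi^{N-2}/z$ has distinct roots at $z=\lambda$, $\pi=0$. They lift to roots $y_1,y_2$ over the henselization. The henselization of $Z$ at $z_\lambda$ is then the union of the regular surfaces $x=\pi y_1$ and $x=\pi y_2$, which meet along the regular curve $x=\pi=0$.

By purity and Mayer–Vietoris, the local cohomology of $Z$ at $z_\lambda$ has rank one in degree $3$ and rank two in degree $4$. Hence infinitely many $\mathcal B_\lambda$ have nonzero realization. ∎

## Appendix A. Extensions across a normal crossings divisor

We give the K-theoretic form of a familiar computation with meromorphic functions. We use the six operations on $\mathrm B\mathbb U$-modules, and the facts that $\mathrm B\mathbb U$ represents $\mathrm{KH}$ and is stable under pullback [Ci]. We also use absolute purity [CD, Theorem 13.6.3]: for a closed immersion $i:Z\to Y$ of regular schemes, the class of $\mathcal O_Z$ gives an equivalence $\mathrm B\mathbb U_Z\simeq i^!\mathrm B\mathbb U_Y$.

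Let $Y$ be regular, let $\bigcup_{i\in\Sigma}D_i$ be a strict normal crossings divisor, and let $U$ be its complement. For $Q\subseteq\Sigma$ put
$$Y^Q=Y\smallsetminus\bigcup_{i\in Q}D_i,\qquad D_Q=\bigcap_{i\in Q}D_i.$$
Let $\mathcal J(Q)$ be obtained from $\mathrm B\mathbb U_U$ by extension by zero to $Y^Q$, followed by direct image to $Y$.

**Lemma A.1.** *The object $\mathcal J(Q)$ is also obtained from $\mathrm B\mathbb U_U$ by direct image to $Y^{\Sigma\smallsetminus Q}$, followed by extension by zero to $Y$.*

*Proof.* For $T\subseteq\Sigma\smallsetminus Q$, let $\mathcal K_T$ be the direct image of $\mathrm B\mathbb U$ from $D_T\cap Y^Q$ to $D_T$. By localization, $\mathcal J(Q)$ is the total fibre of the cube $T\mapsto\mathcal K_T$.

In turn, $\mathcal K_T$ is the total cofibre of the cube formed by the exceptional pullbacks of $\mathrm B\mathbb U_{D_T}$ to the $D_{T\cup T'}$, for $T'\subseteq Q$. By purity these are free on the classes of the structure sheaves. By transversality these classes are the restrictions of those for $T=\emptyset$. Hence $\mathcal K_T=\mathcal K_\emptyset|_{D_T}$. The total fibre is therefore the extension by zero of the restriction of $\mathcal K_\emptyset$ to $Y^{\Sigma\smallsetminus Q}$. ∎

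**Proposition A.2.** *Let $z$ be a unit on $U$, with graph $\iota:U\to\mathbb A^1_Y$, and let $q:\mathbb A^1_Y\to Y$ be the projection. Let $Q$ index the components along which $z$ has a pole. Then $q_*\iota_!\mathrm B\mathbb U_U\simeq\mathcal J(Q)$.*

*Proof.* Put $m_i=\operatorname{ord}_{D_i}(z)$. Call a pair $(i,j)$ *bad* if $m_i<0<m_j$ and $D_i\cap D_j\neq\emptyset$.

Let $\rho:Y'\to Y$ be the blow-up of $D_i\cap D_j$ for a bad pair, and let $Q'$ index the poles of $z$ on $Y'$. We claim that $\rho_*\mathcal J(Q')\simeq\mathcal J(Q)$. If the exceptional divisor is a pole, $\rho$ identifies the complements of the polar components, and the claim follows from the definition. Otherwise $\rho$ identifies the complements of the non-polar components. The claim then follows from Lemma A.1 and $\rho_*=\rho_!$.

Choose the bad pair with $m_j-m_i$ maximal. The blow-up separates $D_i$ and $D_j$. The exceptional divisor has order $m_i+m_j$, and it meets only components which met both $D_i$ and $D_j$. So every new bad pair has a strictly smaller difference of orders. After finitely many steps we reach $\rho:\widetilde Y\to Y$ with no bad pairs. Let $\widetilde Q$ index its poles.

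Now $z$ extends to a morphism $\widetilde Y\to\mathbb P^1$. Hence $(\rho,z):\widetilde Y^{\widetilde Q}\to\mathbb A^1_Y$ is proper, and it extends $\iota$. It follows that $q_*\iota_!\mathrm B\mathbb U_U\simeq\rho_*\mathcal J(\widetilde Q)\simeq\mathcal J(Q)$. ∎
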